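\documentclass[10pt,twocolumn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.8cm]{geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Crossed M\"obius cavities that stay coplanar at large mode diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crossed enhancement cavities create large optical lattices, but a mirror tilt separates their modes by a distance that grows as the fourth power of the mode diameter.
We show theoretically that this growth can be removed.
We describe an all-reflective ring that exchanges its two transverse axes on every round trip and focuses only one of them.
Its mode is round and well separated from the low-order transverse modes, and its vertical shift per unit tilt is bounded essentially by the perimeter, whatever the diameter.
A worked design has a 6~mm mode, with 43 times the area of the crossed cavities of Heinz \emph{et al.}\ and a 31 times smaller vertical sensitivity.
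Within paraxial optics, we prove that no standing-wave cavity, and no ring with uncoupled axes, has a bounded sensitivity at fixed length, mode separation and smallest spot size.
\end{abstract}

Optical resonators~\cite{kogelnik} turn modest laser powers into deep lattices for ultracold atoms.
Quantum simulators~\cite{gross} and lattice clocks need many nearly identical sites, whose number in a two-dimensional lattice grows as the square of the mode waist $w$.
Heinz \emph{et al.}~\cite{heinz} built two crossed plano-concave cavities with $2w=0.91$~mm at a wavelength $\lambda=914$~nm, and aligned their modes to a vertical distance $d=1(5)~\mu$m.
Park \emph{et al.}~\cite{park} trapped strontium in this assembly.
The obstacle to larger modes is the shift $\Delta h$ of the optical axis under a mirror tilt $\beta$.
For a cavity of length $L$ and mirror radius $R\gg L$,
\begin{equation}\label{eq:old}
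\Delta h/\beta=R\simeq z_R^2/L\propto w^4,\qquad z_R=\pi w^2/\lambda .
\end{equation}
The transverse modes also approach degeneracy, so that the finesse needed to reject a misaligned input grows as $w^2$~\cite{heinz}.

Larger modes have been obtained in single cavities.
An intracavity telescope gave a diameter of 5.04~mm with a tunable Gouy phase~\cite{nourshargh}.
Cavities near a stability edge at which the round trip inverts the image combine millimeter spots with a low tilt sensitivity~\cite{carstens}.
Their even modes are nearly degenerate, however, and aberrations limit the fully degenerate versions~\cite{mielec,sabulsky}.
Cat's-eye end mirrors tolerate tilts~\cite{xu} but place a tight focus on a coating.
One can also fold a single cavity across itself~\cite{cai}, which gives up independent control of the two lattice axes.

Here we construct independent crossed cavities in which neither the tilt sensitivity of the coplanarity nor the required finesse grows with $w$.
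We then show that all conventional resonators are subject to a tradeoff that this design avoids.
Two of our ingredients are known.
A planar ring with an odd number of mirrors resists misalignment within its plane~\cite{bilger}.
Exchanging the transverse axes on each turn is the principle of Talman's M\"obius accelerator~\cite{talman}, whose name we borrow, and of image-rotating resonators~\cite{arnaud,smith}.
What is new, to our knowledge, is that the exchange, combined with focusing along a single diagonal, fixes the height of a large nondegenerate mode.

Our results are theoretical.
We use scalar paraxial optics with thin, quadratic, unapertured elements along one closed beam path.
We measure a tilt $\beta$ by half the deflection that it causes, which never exceeds the mechanical tilt.
Besides $w$ and the round-trip length $P$, three numbers describe a cavity.
The \emph{sensitivity} $S$ is the largest vertical shift at the atoms per unit tilt of any one mirror, and $S_\parallel$ is its horizontal counterpart.
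The \emph{mode separation} $\psi$ is the smallest round-trip phase difference, modulo $2\pi$, between the fundamental and the five modes of first and second order.
These are the modes excited by tilt, defocus and astigmatism.
The \emph{spot size} $b\le w$ is the smallest $1/e^2$ radius of the mode, in any direction, on any element or at the atoms.

Each cavity is a triangle of three flat mirrors in a vertical plane.
Its top side is horizontal and passes through the atoms.
A second triangle, rotated by $90^\circ$ about the vertical, provides the other lattice axis, and each ring is pumped in both directions.
Let $x$ be the coordinate normal to the triangle and $y$ the transverse coordinate within its plane, and define the diagonals
\[
u=(x+y)/\sqrt2,\qquad v=(x-y)/\sqrt2 .
\]
On one of the lower sides the beam makes a rectangular detour.
It travels a distance $a$ along $u$, a distance $\ell$ parallel to the side, and a distance $a$ back to its original line.
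The four corners of the detour are cylindrical mirrors, in the order concave, convex, convex, concave, whose axes all lie along $v$.
They narrow the beam to a radius $b$ along $u$ and widen it again.
Nothing in the ring focuses $v$.

The three flat mirrors send $y$ to $-y$ and therefore exchange $u$ and $v$.
Each diagonal is thus focused on every second round trip, and both acquire the same waist.
The same exchange fixes the height of the mode.
The optical axis must close after one round trip, so its $v$ coordinate must turn into its $u$ coordinate by free flight alone.
With $s$ the path length and a prime denoting $d/ds$,
\begin{equation}\label{eq:rail}
\Delta h=\frac{u-v}{\sqrt2}=\frac1{\sqrt2}\int_0^P v'\,ds .
\end{equation}
A tilt can shift both $u$ and $v$ by an amount of order $z_R\beta$, but their difference is only a slope times the perimeter.

For a quantitative statement, choose $w$ and $b$ with $\lambda\ell/\pi<b^2\le w^2$ and $\lambda a\le\pi wb$.
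Put $D=2P-2a-\ell$ and $w_1=w(1+D^2/4z_R^2)^{1/2}$.
Supplement~1 gives explicit focal lengths that produce this mode.
It is round at the atoms to within a fraction $P^2/2z_R^2$, and the Gouy phase of one diagonal over two round trips is
\begin{equation}\label{eq:gamma}
\begin{split}
\gamma={}&\pi-\arcsin\frac{\lambda\ell}{\pi b^2}\\
&+2\arcsin\frac{\lambda a}{\pi w_1b}+2\arctan\frac{D}{2z_R}.
\end{split}
\end{equation}
The last two terms vanish as $w$ grows.
Hence $\pi/2<\gamma<\pi$ for all sufficiently large $w$, which we assume from now on.
Both systematic effects identified in Ref.~\cite{heinz} then stay bounded.

First, tilts $\beta_j$ of the seven mirrors, in arbitrary directions, shift the mode vertically by
\begin{equation}\label{eq:main}
|\Delta h|\le P\Big(1+\frac{P}{z_R}\Big)\sum_j\beta_j .
\end{equation}
The perimeter has replaced the radius $R$ of Eq.~\eqref{eq:old}, and the bound decreases with $w$.
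To first order in the tilts, the change of the coplanarity $d$ obeys the same bound with the sum taken over both rings.

Second, the modes of order $n$ have round-trip phases $n\gamma/2$ or $n\gamma/2+\pi$ relative to the fundamental.
A small displacement of the input beam is suppressed by a factor $\varepsilon$ if the finesse $\mathcal F$ is large enough.
We find
\begin{equation}\label{eq:finesse}
\psi=\min\Big\{\frac\gamma2,\pi-\gamma\Big\},\quad
\mathcal F\ge\frac\pi2\frac{\sqrt{\varepsilon^{-2}-1}}{\sin(\gamma/4)} .
\end{equation}
Both expressions tend to positive constants at large $w$.

\begin{table}[t]
\centering\small
\caption{Calculated properties at 914~nm. The middle column enlarges the mode of Ref.~\cite{heinz} by increasing $R$. The shifts are worst cases for tilts of 1~arcsec in one cavity.}
\label{tab}
\begin{tabular}{lccc}
\hline
 & Ref.~\cite{heinz} & enlarged & M\"obius\\
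\hline
$2w$ (mm) & 0.91 & 6 & 6\\
$P$ (m) & 0.10 & 0.10 & 0.36\\
$b$ (mm) & 0.46 & 3 & 0.22\\
$S$ (m) & 10.2 & $1.9\times10^4$ & 0.32\\
$S_\parallel$ (m) & 10.2 & $1.9\times10^4$ & 9.6\\
$\Delta h$, one mirror & 49 $\mu$m & 93 mm & 1.6 $\mu$m\\
$\Delta h$, all mirrors & 99 $\mu$m & 186 mm & 8.1 $\mu$m\\
$\psi$ (rad) & 0.14 & 0.0032 & 0.29\\
$\mathcal F$ for $\varepsilon=5\%$ & 448 & $1.9\times10^4$ & 48\\
\hline
\end{tabular}
\end{table}

As an example, take a right triangle with a top side of 75~mm, a vertical side of 100~mm and a hypotenuse of 125~mm.
A detour in the vertical side, with $a=30$~mm and $\ell=55$~mm, gives $P=360$~mm.
For $w=3$~mm and $b=0.22$~mm, the focal lengths are $f_1=32.37$~mm and $f_2=-2.592$~mm, and $\gamma=2.851$.
Table~\ref{tab} compares this ring with the cavities of Ref.~\cite{heinz}.
The mode area is 43 times larger, the vertical sensitivity is 31 times smaller, and the required finesse is 9 times smaller.
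The horizontal sensitivity is about the same.
Horizontal shifts only move the crossing point within the lattice plane and do not reduce the overlap.

We now ask whether a conventional cavity could do as well.
Consider any resonator with $\psi>0$ whose Gaussian mode is round at the atoms, with radius $w$.
It may contain any number of mirrors and thin lenses, with arbitrary astigmatism and a nonplanar path.
Supplement~1 proves three bounds.
The first holds for every such resonator,
\begin{equation}\label{eq:spot}
b^2\le\frac{\lambda P}{\pi\sin(\psi/2)} .
\end{equation}
A compact cavity with well-separated modes must therefore narrow the beam somewhere.
Our example is within a factor of four of the largest permitted $b$, and it narrows the beam in one dimension only.

The second bound holds for every standing-wave cavity.
With $\delta=\lambda P/2\pi b^2$,
\begin{equation}\label{eq:linear}
S\ge\frac{\pi wb}{\lambda}\max\Big\{\frac12,\sqrt{\delta^{-2}-1}\Big\},
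\end{equation}
where the square root is omitted if $\delta>1$.
The same bound holds for $S_\parallel$.
For $b=w$ and small $\delta$, it extends Eq.~\eqref{eq:old} to arbitrary intracavity optics.
It gives 10.1~m for the parameters of Ref.~\cite{heinz}, so those cavities are optimal to 1\% for their length and spot size.
Telescopes and cat's eyes can reduce $S$, but they can keep it bounded only if $b$ shrinks at least as fast as $1/w$.

The third bound concerns rings that meet each mirror once per round trip.
We assume a collimated mode, with a wavefront curvature of at most $1/z_R$ at the atoms.
Let $l$ be the distance from the atoms to the next element, which we take to be a mirror, and put $l_*=l\,[1+\cot(\psi/4)]$.
Then
\begin{subequations}\label{eq:ring}
\begin{align}
S&\ge z_R\tan(\psi/4)-l_*&&\text{(uncoupled)},\label{eq:ringa}\\
S+S_\parallel&\ge z_R\sin(\psi/2)-2l_*&&\text{(any ring)},\label{eq:ringb}
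\end{align}
\end{subequations}
where ``uncoupled'' means that the round trip does not mix $x$ and $y$.
Image inversion alone thus gives a bounded $S$ only as the modes become degenerate.

At the values of $w$, $b$, $\psi$ and $l$ of our example, every standing-wave cavity has $S\ge1.1$~m and every uncoupled ring has $S\ge1.7$~m, compared with our 0.32~m.
This advantage grows without limit with $N=z_R/P$, which can be raised at fixed ray angles by enlarging the ring and $w$ together.
Keep $\psi$ and $b^2/\lambda P$ fixed, the latter being the best scaling that Eq.~\eqref{eq:spot} allows.
Then $S/P$ grows at least as $\sqrt N$ for standing waves and as $N$ for uncoupled rings, whereas $S/P\le1+1/N$ for the M\"obius ring.
Equations~\eqref{eq:linear} and \eqref{eq:ringb} also show that no cavity in either class can keep both $S/P$ and $S_\parallel/P$ bounded.
At most one direction can be protected, and coplanarity requires only one.

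The design has practical costs.
Each ring has seven mirrors, so an impedance-matched enhancement of $10^3$ requires losses below about 140~ppm per mirror.
The power needed for a given depth grows with the mode area, and the lattice position follows the relative phase of the two inputs.
The cylindrical mirrors must be placed to about $1~\mu$m, and we estimate that their axes must be parallel to well within an arcminute (Supplement~1).
Each concave--convex pair is nearly confocal, which suggests parabolic profiles.
We have not analyzed the residual aberrations, the polarization dependence of the coatings, or a spacer.
If only one atomic layer is needed, a mode that is narrow in the vertical direction may be a simpler alternative.

In summary, the fourth-power tilt sensitivity of crossed cavities is not fundamental.
A ring that exchanges its transverse axes and focuses one diagonal supports a large round mode whose height responds to tilts only on the scale of the perimeter.
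It needs neither degenerate low-order modes nor a spot that shrinks as the mode grows.
An experimental realization could enlarge the area of cavity-enhanced lattices by more than an order of magnitude while making the overlap of the two modes less sensitive to angular drifts.

\section*{Disclosures}
No experiments or simulations were performed. All design values follow from the formulas given here. The derivations are in Supplement~1 below.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\Large\bf Supplement 1\end{center}

\section{Derivation of the mode and of Eq.~(3)}

We carry the transverse frame along the beam by reflecting it at each mirror.
The detour consists of two pairs of parallel mirrors and returns the frame unchanged.
The triangle exchanges $u$ and $v$.
A coordinate that leaves the atoms as $v$ therefore propagates freely for one round trip, becomes $u$, is focused during the next round trip, and becomes $v$ again.

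The ring is thus equivalent to a one-dimensional system of period $2P$.
One period consists of a free length $D$ followed by
\[
f_1,\quad a,\quad f_2,\quad \ell,\quad f_2,\quad a,\quad f_1 ,
\]
where $f_1$ and $f_2$ are the effective focal lengths at the actual angle of incidence.
We put $s=0$ at the middle of the free length.
The atoms appear twice within that length, as $v$ at $s=\sigma$ and as $u$ at $s=\sigma+P$.
Here $-\sigma\in(0,P)$ is the path length from the atoms to the middle of the detour.

A Gaussian beam is described by a complex ray $Z(s)=w(s)e^{i\phi(s)}$ with $\im(\bar ZZ')=\lambda/\pi$.
Its modulus is the beam radius, its increasing argument is the Gouy phase, and $\re(Z'/Z)$ is the wavefront curvature.
Between mirrors $Z$ is linear in $s$.
If it runs from $w_A$ to $w_Be^{i\phi}$ over a length $l$, the normalization reads
\begin{equation}\label{s:segment}
\sin\phi=\frac{\lambda l}{\pi w_Aw_B},
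\end{equation}
and the curvatures at the start and the end are
\[
\frac1l\Big(\frac{w_B}{w_A}\cos\phi-1\Big),\qquad
\frac1l\Big(1-\frac{w_A}{w_B}\cos\phi\Big).
\]

On the free length we take $Z=w(1+is/z_R)$.
This has radius $w_1$ at both ends and accumulates the phase $\phi_0=2\arctan(D/2z_R)$.
We prescribe the radius $b$ on both convex mirrors.
For the segments $a$ we take the solution $\phi_1\le\pi/2$ of Eq.~\eqref{s:segment}, and for the segment $\ell$ the obtuse solution $\phi_2$.
The quantity $\im(Z'/Z)=\lambda/\pi|Z|^2$ is continuous at each mirror.
The segments therefore join into one ray if each focal power equals the drop in curvature,
\begin{equation}\label{s:f}
\begin{split}
\frac1{f_1}&=\frac{D/2}{z_R^2+D^2/4}+\frac1a\Big(1-\frac b{w_1}\cos\phi_1\Big),\\
\frac1{f_2}&=\frac1a\Big(1-\frac{w_1}b\cos\phi_1\Big)+\frac{1-\cos\phi_2}{\ell}.
\end{split}
\end{equation}
By symmetry the same values apply to the second pair of mirrors.
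Then $Z(s+2P)=e^{i\gamma}Z(s)$ with $\gamma=\phi_0+2\phi_1+\phi_2$, which is Eq.~\eqref{eq:gamma}.

The two radii at the atoms are $w(\sigma)$ and $w(\sigma+P)$.
Both lie between $w$ and $w(1+P^2/2z_R^2)$.
Since $|Z|$ is convex on each segment, we also have
\begin{equation}\label{s:max}
w(s)\le w_1\le w(1+P/z_R)\quad\text{for all }s .
\end{equation}

\section{Derivation of Eq.~(4)}

A tilt adds a linear phase to the field.
In a quadratic system it displaces all modes rigidly onto the new closed ray, and the effects of several tilts add.
The closed ray is unique because $e^{i\gamma}\ne1$.
For a unit deflection at $s=t$ it is given by the Courant--Snyder formula~\cite{courant},
\begin{equation}\label{s:green}
G(s,t)=\frac\pi\lambda\,\frac{\re[Z(s)\bar Z(t)e^{-i\gamma/2}]}{2\sin(\gamma/2)}
\end{equation}
for $t\le s\le t+2P$, continued periodically.
Indeed, $G$ is a ray and takes the same value at both ends of this interval.
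Its slope jumps there by $(\pi/\lambda)\im(\bar ZZ')=1$.
If $s$ and $t$ both lie in the free length, Eq.~\eqref{s:green} becomes
\begin{equation}\label{s:free}
G=\frac12\Big(z_R+\frac{st}{z_R}\Big)\cot\frac\gamma2+\frac{|s-t|}2 .
\end{equation}

Consider a mirror at path length $p\in(0,P)$ after the atoms.
It deflects the beam by $(k_u,k_v)$, with $k_u^2+k_v^2=4\beta^2$.
The component $k_v$ acts at $t_v=\sigma+p$, and $k_u$ acts at $t_u=t_v-P$.
With $g(t)=G(\sigma+P,t)-G(\sigma,t)$, the vertical shift is
\begin{equation}\label{s:shift}
\Delta h=[g(t_u)k_u+g(t_v)k_v]/\sqrt2 .
\end{equation}

The point $t_v$ lies in the free length.
The term proportional to $z_R$ in Eq.~\eqref{s:free} cancels in the difference, leaving
\begin{equation}\label{s:gv}
g(t_v)=\frac P2-p+\frac{Pt_v}{2z_R}\cot\frac\gamma2 .
\end{equation}
For $t_u$, both observation points lie in $[t_u,t_u+2P]$.
Inserting $Z(\sigma+P)-Z(\sigma)=iwP/z_R$ into Eq.~\eqref{s:green} gives
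\begin{equation}\label{s:gu}
g(t_u)=\frac P2\,\frac{w(t_u)}{w}\,\frac{\sin[\phi(t_u)+\gamma/2]}{\sin(\gamma/2)} .
\end{equation}

In Eq.~\eqref{s:gv} we have $|t_v|<P$ and $0<\cot(\gamma/2)<1$.
In Eq.~\eqref{s:gu} we have $-2P<t_u<0$, so $-\gamma<\phi(t_u)<0$, and the ratio of sines has modulus at most one.
Together with Eq.~\eqref{s:max}, this bounds both $|g(t_u)|$ and $|g(t_v)|$ by $\frac P2(1+P/z_R)$.
By Eq.~\eqref{s:shift}, the sensitivity to this mirror, maximized over the direction of the tilt, is
\begin{equation}\label{s:Sj}
S_j=\sqrt{2g(t_u)^2+2g(t_v)^2}\le P(1+P/z_R).
\end{equation}
Summing over the mirrors proves Eq.~\eqref{eq:main}.

\section{Derivation of Eq.~(5)}

Let $H_m(\,\cdot\,;s)$ be the normalized Hermite--Gaussian functions belonging to $Z(s)$, without their Gouy phases.
The fields $E_{mn}=H_m(u;\sigma+P)H_n(v;\sigma)$ form an orthonormal basis at the atoms.
Let $\gamma_u$ and $\gamma_v$ be the Gouy phases of the focused and the free round trip, so that $\gamma_u+\gamma_v=\gamma$.
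Apart from a common phase, one round trip acts as
\[
E_{mn}\mapsto e^{-i(m\gamma_u+n\gamma_v)}E_{nm}.
\]
Thus $E_{mm}$ is a mode with phase $m\gamma$.
For $m\ne n$, the pair $E_{mn},E_{nm}$ combines into two modes with phases $(m+n)\gamma/2$ and $(m+n)\gamma/2+\pi$.
The distances from resonance are $\gamma/2$ and $\pi-\gamma/2$ in first order, and $\gamma$ and $\pi-\gamma$ in second order.
Their minimum is the stated $\psi$.

For the finesse we follow the argument of Ref.~\cite{heinz}.
An input displaced by $\Delta x_i\ll w$ contains first-order modes with relative amplitude $\Delta x_i/w$.
Let $\rho$ be the round-trip amplitude factor, so that $\mathcal F=\pi\sqrt\rho/(1-\rho)$.
With the fundamental on resonance, the relative amplitude of a mode with phase $\mu$ is reduced by
\[
\frac{1-\rho}{|1-\rho e^{i\mu}|}=\Big[1+\frac{4\mathcal F^2}{\pi^2}\sin^2\frac\mu2\Big]^{-1/2}.
\]
The two first-order modes are orthogonal, and the less suppressed one has $\mu=\gamma/2$.
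Requiring this factor to be at most $\varepsilon$ gives Eq.~\eqref{eq:finesse}.

\section{Derivation of Eqs.~(6)--(8)}

We use the standard description of astigmatic Gaussian modes~\cite{arnaud,habraken}.
Related misalignment formulas for multielement standing-wave resonators are given in Ref.~\cite{magni}.
The mode corresponds to a complex $2\times2$ matrix of rays $Z(s)$ with
\[
Z'=\Big(C+\frac{i\lambda}{\pi}W^{-2}\Big)Z .
\]
Here $C$ is the real symmetric curvature matrix, and $W$ is the positive symmetric matrix whose eigenvalues are the principal radii.
The matrix $Z^\dagger W^{-2}Z$ is conserved, so we may normalize $Z=WV$ with $V$ unitary.
Every real ray has the form $r=\re(Zc)$ with a constant $c\in\mathbb C^2$.

Propagation from $A$ to $B$ defines the unitary matrix $U=V_BV_A^{-1}$.
For a round trip, $U$ includes the real orthogonal matrix that restores the frame.
Its eigenvalues are then $e^{i\mu_1}$ and $e^{i\mu_2}$, and the modes have relative phases $m\mu_1+n\mu_2$.

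For a free segment of length $l$, the relation $Z_B=Z_A+lZ_A'$ gives
\[
\im U=(\lambda l/\pi)\,W_B^{-1}W_A^{-1},
\]
where real and imaginary parts are taken entry by entry.
Thin elements leave $V$ unchanged.
Moreover, $\im(U_2U_1)=\re U_2\im U_1+\im U_2\re U_1$, and the real part of a unitary matrix has operator norm at most one.
Any path of length $l$ that begins and ends on an element or at the atoms therefore satisfies
\begin{equation}\label{s:im}
\|\im U\|\le\frac{\lambda l}{\pi b^2}.
\end{equation}

\paragraph{Spot size.}
Let $U$ describe a round trip.
The map $X\mapsto UXU^T$ is unitary on complex symmetric matrices with the Frobenius norm.
Its eigenvalues are $e^{2i\mu_1}$, $e^{i(\mu_1+\mu_2)}$ and $e^{2i\mu_2}$, each at a distance of at least $2\sin(\psi/2)$ from one.
Applying it to the identity matrix gives
\[
\begin{split}
2\sqrt2\,\sin(\psi/2)&\le\|UU^T-1\|_F\\
&=\|U-\bar U\|_F\le2\sqrt2\,\|\im U\| .
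\end{split}
\]
Equation~\eqref{s:im} with $l=P$ now yields Eq.~\eqref{eq:spot}.

\paragraph{Standing waves.}
Represent each end mirror $j=1,2$ as a thin lens in front of a flat mirror.
The wavefront of a standing wave matches the end mirrors, so $C=0$ on both flats.
The ray $\re(Zc)$ meets flat $j$ with slope
\begin{equation}\label{s:slope}
r_j'=-(\lambda/\pi)\,W_j^{-1}\im(V_jc).
\end{equation}
If we tilt the end mirrors by these two angles, the ray retraces itself.
It is then the optical axis, which is unique because $\psi>0$.

Normalize $V_1=1$, and let $V_0$ be the value of $V$ at the atoms, where $W=w$.
For $c=V_0^{-1}e_y$, the vertical shift is $w$ and each tilt is at most $\lambda/\pi b$.
Hence $w\le2S\lambda/\pi b$, which is the first part of Eq.~\eqref{eq:linear}.

Now let $\delta<1$.
The one-way length is $P/2$, so Eq.~\eqref{s:im} bounds both $\|\im V_0\|$ and $\|\im V_2\|$ by $\delta$.
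The unit row vector $e_y^TV_0$ thus has a real part of length at least $\sqrt{1-\delta^2}$.
Take for $c$ the real unit vector along this real part.
The vertical shift is at least $w\sqrt{1-\delta^2}$.
By Eq.~\eqref{s:slope}, the first tilt vanishes and the second is at most $\lambda\delta/\pi b$.
The ratio gives the second part of Eq.~\eqref{eq:linear}.
Replacing $e_y$ by $e_x$ proves the same bounds for $S_\parallel$.

\paragraph{Rings.}
At the atoms, describe a ray by
\[
\zeta=Zc=r-iz_R(r'-Cr).
\]
A round trip maps $\zeta$ to $U\zeta$.
A deflection $k$ at a distance $l$ downstream is equivalent to a jump $(-lk,k)$ of $(r,r')$ just after the atoms.
This changes $\zeta$ by
\[
\eta=-lk-iz_R(1+lC)k .
\]
The closed ray satisfies $\zeta=U(\zeta+\eta)$, so $\zeta=\frac12(iK-1)\eta$.
Here $K$ is the Hermitian matrix with the eigenvectors of $U$ and the eigenvalues $\cot(\mu_1/2)$ and $\cot(\mu_2/2)$.
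Taking the real part gives $r=Mk/2$, with
\[
M=z_R(\re K)(1+lC)+l\,(1+\im K).
\]
The diagonal of $\im K$ vanishes, $\|C\|\le1/z_R$, and $\|K\|\le\cot(\psi/4)$.
Each diagonal element of $M$ therefore differs from that of $z_RK$ by at most $l_*$.
By definition, $S\ge|M_{yy}|$ and $S_\parallel\ge|M_{xx}|$.

In an uncoupled ring, $K_{yy}=\cot(\mu_y/2)$, where $\mu_y$ is the vertical Gouy phase.
Since $2\mu_y$ is at least $\psi$ from any multiple of $2\pi$, $\mu_y$ is at least $\psi/2$ from any odd multiple of $\pi$.
Thus $|K_{yy}|\ge\tan(\psi/4)$, which proves Eq.~\eqref{eq:ringa}.
In any ring,
\[
|K_{xx}+K_{yy}|=\left|\frac{\sin[(\mu_1+\mu_2)/2]}{\sin(\mu_1/2)\sin(\mu_2/2)}\right|\ge\sin\frac\psi2,
\]
which proves Eq.~\eqref{eq:ringb}.

\section{Values and tolerances of the example}

The example has $z_R=30.93$~m and $D=605$~mm.
The phases are $\phi_0=0.0196$, $\phi_1=0.0132$ and $\phi_2=2.8046$, so that $\psi=0.291$ and $\cot(\gamma/2)=0.1465$.
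The atoms sit at the middle of the top side, and the detour begins 17~mm below the top corner.
Equations~\eqref{s:gv}--\eqref{s:Sj} give the following rounded values, in millimeters.

\begin{center}\small
\begin{tabular}{lrrrr}
\hline
mirror & $p$ & $|g(t_u)|$ & $|g(t_v)|$ & $S_j$\\
\hline
flat & 37.5 & 180 & 142 & 324\\
concave & 54.5 & 180 & 125 & 310\\
convex & 84.5 & 13 & 95 & 136\\
convex & 139.5 & 13 & 41 & 60\\
concave & 169.5 & 180 & 11 & 255\\
flat & 197.5 & 180 & 17 & 255\\
flat & 322.5 & 180 & 142 & 324\\
\hline
\end{tabular}
\end{center}

The sensitivities add up to 1.66~m, or $8.1~\mu$m per arcsecond.
The horizontal shift follows by replacing $g(t)$ with $G(\sigma+P,t)+G(\sigma,t)$.
By Eq.~\eqref{s:free}, this sum is $z_R\cot(\gamma/2)+P/2=4.71$~m at $t_v$.
At $t_u$ it is largest for the second concave mirror, where it is 4.90~m.
Hence $S_\parallel=9.6$~m.

Decentering a cylindrical mirror by $\xi$ along $u$ deflects the beam by $\xi/f_i$.
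By Eq.~\eqref{s:shift} and its horizontal counterpart, the mode then moves by about $4\xi$ vertically and up to about $110\,\xi$ horizontally.

The remaining tolerances are first-order estimates, and none of the results above depends on them.
An error in one spacing $a$ changes $\gamma$ at the rate $\pi|Z'|^2/2\lambda\simeq z_R/2f_1^2$.
This is 0.015~rad per micrometer, to be compared with $\psi=0.29$.
Rolling one cylindrical mirror by an angle $\vartheta$ adds an astigmatism equivalent to a focal power of order $\vartheta/f_1$ in the wide beam.
This is a small perturbation if $\vartheta\ll f_1\psi/z_R\simeq3\times10^{-4}$, or about one arcminute.

\end{document}
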